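# A short proof of the Isaacs–Navarro–Wolf conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaacs, Navarro and Wolf conjectured that an element of a finite solvable group on which no irreducible character vanishes lies in the Fitting subgroup. This was recently proved by Yan and Zhang and, independently, by Rossi. Both proofs reduce to involutions and then work through Wolf's classification of certain primitive linear groups. We give a short proof that uses neither the reduction to involutions nor any classification, and needs only Clifford's theorem and elementary group theory. It applies to every element of the solvable radical of an arbitrary finite group.

## 1. Introduction

All groups are finite. An element $x$ of a group $G$ is *non-vanishing* if $\chi(x)\neq0$ for every complex irreducible character $\chi\in\operatorname{Irr}(G)$. We write $F(G)$ for the Fitting subgroup of $G$.

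**Theorem A.** *Let $x$ be a non-vanishing element of a group $G$. If $x$ lies in a solvable normal subgroup of $G$, then $x\in F(G)$. In particular, every non-vanishing element of a solvable group lies in its Fitting subgroup.*

We deduce this from a statement about linear groups.

**Theorem B.** *Let $V$ be a faithful irreducible module for a group $H$ over a finite field, and let $1\ne h\in F(H)$. Suppose that every vector of $V$ is fixed by some conjugate of $h$. Then $\chi(h)=0$ for some $\chi\in\operatorname{Irr}(H)$.*

### Previous results

The last sentence of Theorem A was conjectured by Isaacs, Navarro and Wolf [4]. They proved it for elements of odd order and for groups with abelian Sylow $2$-subgroups. Moretó and Wolf [5] showed that the non-vanishing elements of a solvable group lie in the tenth term of its Fitting series, and Yang [10] improved this to the eighth. Wolf [8] proved the conjecture when the irreducible constituents of $F(G)/\Phi(G)$ are primitive. For arbitrary groups, Dolfi, Navarro, Pacifici, Sanus and Tiep [2] showed that non-vanishing elements of order prime to $6$ lie in $F(G)$.

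The conjecture was settled in August 2026 by Yan and Zhang [9] and by Rossi [6]. These are the only proofs known to us. Both reach the situation of Theorem B with $H$ solvable, and both rely on two earlier results:

1. the theorem of [4] that $h$ must be an involution;
2. Wolf's classification [7, Theorem 2.1] of the quasi-primitive examples, which have $|V|=25$, $|V|=81$, or $|V|=q^2$ with $q$ a Mersenne prime.

Both proofs then compute in each of the three families to construct an invariant sign character that detects commutators. Yan and Zhang finish with symplectic geometry over $\mathbb F_2$ and Rado's theorem on independent representatives. Rossi finishes with a parity argument on minimal covers, and cites [8] for the primitive case.

### What is new

Our proof uses neither (1) nor (2). It treats all primes alike, and it has no computations in particular groups, no invariant character and no symplectic form. It also does not need $H$ or $G$ to be solvable. Thus Theorem B extends [9, Theorem 2.2], and Theorem A extends the conjecture.

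The idea is as follows. Let $P$ be the normal closure of $h$, and split $V$ into primitive summands. By a classical lemma of Burnside, $P'$ induces a cyclic fixed-point-free group on each summand. This fact replaces the classification. It yields two conjugates of $h$ whose commutator acts nontrivially on *exactly one* summand, and such a commutator forces a character to vanish at $h$.

Several ingredients have antecedents. The passage from Theorem B to Theorem A follows the strategy of [4]. Versions of Step 1 below appear in [7, Corollary 2.3], [9, Lemma 2.3] and [6, Theorem 2.2]. The standard trace identity at the end of Step 4 is also used in [6] and [9]. Step 3 is related to the argument in [6, Theorem 3.3], which finds two conjugates that disagree, modulo derived subgroups, on exactly one block of their common support. Our coordinate-by-coordinate choice in that step was suggested by the Eulerian vectors of Bouchet's isotropic systems [1].

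## 2. Preliminaries

Groups act on the right. We write $y^z=z^{-1}yz$ and $[y,z]=y^{-1}y^z$.

We use Maschke's theorem, and the consequence of Schur's lemma that an abelian group with a faithful irreducible module is cyclic. We also use Clifford's theorem: the restriction of an irreducible module to a normal subgroup is completely reducible, and the group permutes the homogeneous components transitively.

In particular, let $A$ be an abelian normal subgroup of $G$. Let $\chi\in\operatorname{Irr}(G)$ lie over $\lambda\in\operatorname{Irr}(A)$, and let $M$ be a module affording $\chi$. Then $M=\bigoplus_\mu M_\mu$, where $\mu$ runs over the $G$-conjugates of $\lambda$ and each $a\in A$ acts on $M_\mu$ as the scalar $\mu(a)$. An element $g\in G$ maps $M_\mu$ to $M_{\mu^g}$. Hence

$$
\chi(g)=\sum_{\mu^g=\mu}\operatorname{tr}(g\mid M_\mu), \tag{$*$}
$$

where the sum is over the conjugates of $\lambda$ fixed by $g$.

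The following lemma goes back to Burnside; see [3, III.7]. We include a proof.

**Lemma.** *If $Q$ is nilpotent and $Z(Q')$ is cyclic, then $Q'$ is cyclic.*

*Proof.* Put $Z=Z(Q')$ and suppose that $Z<Q'$. As $Q$ is nilpotent, there is $K\trianglelefteq Q$ with $Z<K\le Q'$ and $|K:Z|=r$ prime. The group $K$ is abelian, since $Z\le Z(K)$ and $K/Z$ is cyclic.

If $K$ is cyclic, put $B=K$. Then $\operatorname{Aut}(B)$ is abelian. Otherwise put $B=\{b\in K:b^r=1\}$. Since $K$ has a cyclic subgroup of index $r$, we then have $B\cong C_r\times C_r$. The nilpotent group $Q$ induces on this $B$ an $r$-subgroup of $\mathrm{GL}_2(r)$, which has order at most $r$.

In both cases $B\trianglelefteq Q$, $B\not\le Z$, and $Q/C_Q(B)$ is abelian. So $Q'$ centralizes its subgroup $B$, which gives $B\le Z$, a contradiction. ∎

## 3. Proof of Theorem B

Let $X$ be the conjugacy class of $h$ in $H$, and put $P=\langle X\rangle$. This is a nilpotent normal subgroup of $H$.

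The characteristic $p$ of the field does not divide $|P|$. Indeed, the Sylow $p$-subgroup of $P$ is normal in $H$, so its fixed space is a nonzero submodule of $V$. This fixed space is therefore $V$, and $V$ is faithful.

Choose a decomposition

$$
V=V_1\oplus\cdots\oplus V_n
$$

into nonzero subspaces permuted by $H$, with $n\ge1$ as large as possible. Since $V$ is irreducible, $H$ permutes the $V_i$ transitively.

**Step 1.** *$P$ stabilizes every $V_i$.*

Choose one summand from each $P$-orbit on $\{V_1,\dots,V_n\}$, and choose a nonzero vector in each chosen summand. Some $y\in X$ fixes the sum of these vectors, and hence permutes the chosen summands. As $y\in P$, it stabilizes each of them. Thus $y$ has a fixed point in every $P$-orbit. Since $H$ permutes the $P$-orbits, the same holds for every element of $X$.

Suppose that the stabilizer of some $V_i$ in $P$ is proper, and let $L$ be a maximal subgroup of $P$ containing it. Then $L\trianglelefteq P$, because $P$ is nilpotent. So $L$ contains the stabilizer in $P$ of every summand in the $P$-orbit of $V_i$. Hence $X\subseteq L$, contradicting $P=\langle X\rangle$. This proves Step 1.

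Let $P_i\le \mathrm{GL}(V_i)$ be the group induced by $P$ on $V_i$. The group induced by $P'$ is then $P_i'$.

**Step 2.** *$P_i'$ is cyclic, and its nonidentity elements fix no nonzero vector of $V_i$.*

Let $H_i\le\mathrm{GL}(V_i)$ be the group induced by the stabilizer of $V_i$ in $H$, so that $P_i\trianglelefteq H_i$. Choose $g_1,\dots,g_n\in H$ with $V_ig_j=V_j$.

If $U$ is an $H_i$-submodule of $V_i$, then $\bigoplus_j Ug_j$ is an $H$-submodule of $V$. So $H_i$ is irreducible on $V_i$. If $H_i$ permutes the terms of a decomposition $V_i=U_1\oplus\cdots\oplus U_m$ into nonzero subspaces, then $H$ permutes the $mn$ subspaces $U_lg_j$. So $m=1$, by the maximality of $n$.

By Clifford's theorem, the normal subgroup $Z(P_i')$ of $H_i$ therefore has just one homogeneous component on $V_i$. It thus has a faithful irreducible module, and so is cyclic. By the Lemma, $P_i'$ is cyclic.

If $1\ne a\in P_i'$, then $\langle a\rangle$ is characteristic in $P_i'$ and hence normal in $H_i$. Its fixed space is a proper $H_i$-submodule of $V_i$, and so is zero.

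**Step 3.** *There are $y,z\in X$ such that $[y,z]$ acts nontrivially on exactly one summand $V_k$.*

For $0\le m\le n$, consider sequences $(v_1,\dots,v_m)$ with $0\neq v_i\in V_i$. Call such a sequence *good* if no element of $X$ both fixes $v_1,\dots,v_m$ and acts trivially on $V_{m+1},\dots,V_n$.

The empty sequence is good, because $h\ne1$. No sequence of length $n$ is good: some element of $X$ fixes $v_1+\dots+v_n$, and by Step 1 it fixes each $v_i$. So a longest good sequence has the form $(v_1,\dots,v_{k-1})$ with $1\le k\le n$. Put

$$
Y=\{y\in X:\ y\text{ fixes }v_i\text{ for all }i<k,\text{ and acts trivially on }V_i\text{ for all }i>k\}.
$$

Since the sequence is good and has no good extension:

- (a) every element of $Y$ acts nontrivially on $V_k$;
- (b) every nonzero vector of $V_k$ is fixed by some element of $Y$.

Suppose that $\langle Y\rangle$ induces an abelian group on $V_k$. By Maschke's theorem, $V_k=W_1\oplus\cdots\oplus W_s$ with each $W_j$ an irreducible $\langle Y\rangle$-module. Choose $0\ne w_j\in W_j$. By (b), some $y\in Y$ fixes $w_1+\dots+w_s$, and hence fixes each $w_j$. The fixed space of $y$ on $W_j$ is then nonzero, and it is a submodule because the induced group is abelian. So $y$ acts trivially on every $W_j$, contradicting (a).

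Hence there are $y,z\in Y$ such that $[y,z]$ acts nontrivially on $V_k$. For $i>k$, this commutator acts trivially on $V_i$ by the definition of $Y$. For $i<k$, it is an element of $P'$ fixing $v_i\neq 0$, so it acts trivially on $V_i$ by Step 2.

**Step 4.** *Some irreducible character of $H$ vanishes at $h$.*

Let $A_i$ be the group of elements of $P'$ that act trivially on $V_j$ for all $j\ne i$. Restriction to $V_i$ embeds $A_i$ in $P_i'$, so $A_i$ is cyclic. The $A_i$ generate their direct product

$$
A=A_1\times\cdots\times A_n.
$$

Conjugation by $H$ permutes the $A_i$, so $A$ is an abelian normal subgroup of $H$. By Step 1, $P$ normalizes each $A_i$. For $y,z,k$ as in Step 3, the commutator $c=[y,z]$ is a nonidentity element of $A_k$.

Choose $\lambda\in\operatorname{Irr}(A)$ whose restriction to each cyclic factor $A_i$ is faithful. Every $H$-conjugate of $\lambda$ has the same property. Let $\chi\in\operatorname{Irr}(H)$ lie over $\lambda$. We show that every term in the formula $(*)$ for $\chi(y)$ is zero.

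Let $\mu$ be a conjugate of $\lambda$ fixed by $y$. For $a\in A_i$ we have $a^y\in A_i$ and $\mu(a^y)=\mu(a)$, so $a^y=a$. Thus $y$ lies in the normal subgroup $C_H(A)$, and so does its conjugate $z$. In particular, $z$ stabilizes $M_\mu$. Since $y^z=yc$, we obtain

$$
\operatorname{tr}(y\mid M_\mu)=\operatorname{tr}(y^z\mid M_\mu)=\mu(c)\operatorname{tr}(y\mid M_\mu).
$$

As $\mu$ is faithful on $A_k$, we have $\mu(c)\ne1$, so this trace is zero. Therefore $\chi(h)=\chi(y)=0$. ∎

## 4. Proof of Theorem A

Let $N$ be the normal closure of $x$ in $G$. By hypothesis $N$ is solvable. We show by induction on $|G|$ that $N$ is nilpotent.

We may assume that $N\ne1$. Let $E\le N$ be a minimal normal subgroup of $G$. It is an elementary abelian $p$-group for some prime $p$. Irreducible characters of $G/E$ inflate to irreducible characters of $G$, so $xE$ is non-vanishing in $G/E$. By induction, $N/E$ is nilpotent.

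If $x$ centralizes $E$, then so do all its conjugates. In that case $E\le Z(N)$, and $N$ is nilpotent as required.

Suppose instead that $x\notin C=C_G(E)$. Put $H=G/C$ and $h=xC\ne1$. Since $E\le C$, the normal subgroup $NC/C$ of $H$ is nilpotent, so $h\in F(H)$. The $\mathbb F_pH$-module $E$ is faithful and irreducible, and hence so is its dual $V=\operatorname{Irr}(E)$.

Given $\lambda\in V$, choose $\chi\in\operatorname{Irr}(G)$ lying over $\lambda$. Since $\chi(x)\ne0$, the sum $(*)$ for $\chi(x)$ is not empty. So $x$ fixes a conjugate of $\lambda$, and therefore some conjugate of $h$ fixes $\lambda$.

Theorem B now gives an irreducible character of $H$ that vanishes at $h$. Its inflation to $G$ vanishes at $x$, a contradiction. ∎
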